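\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\expec}{{\mathbf E}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title[Local independence of Gaussian processes]
{Local independence of Gaussian processes with stationary increments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A process is locally independent if the mutual information between its
increments near two distinct timepoints vanishes as the neighbourhoods
shrink. We give a necessary and sufficient spectral condition for this
property, valid for all Gaussian processes with stationary increments,
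with no assumption on the spectral measure. This answers two questions of
Norros and Saksman. The condition is expressed through the Christoffel
function of a short time interval. We also find the leading term of the
information when the variance function is analytic at the given distance,
and a criterion for the equivalence of Gaussian measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\in\R}$ be a real, centered, $L^2$-continuous Gaussian
process with stationary increments and $X_0=0$. We assume that $X$ is not
identically zero. Its variance function has the form
$$
v(s)=\expec X_s^2=\int_\R\frac{2-2\cos s\xi}{\xi^2}\,d\mu(\xi),
$$
where the spectral measure $\mu\ne0$ is positive and even, and
$\int(1+\xi^2)^{-1}d\mu<\infty$. Let $I_a(t)$ be Shannon's mutual
information between $(X_s)_{|s|<a}$ and $(X_{t+s}-X_t)_{|s|<a}$. The
process is \emph{locally independent at distance $t>0$} if $I_a(t)\to0$ as
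$a\searrow0$, and \emph{locally independent} if this holds at every distance.

Norros and Saksman \cite{NS} introduced this property and proved it for
fractional Brownian motion (FBM), using self-similarity and fractional
Sobolev spaces. They asked for necessary and sufficient conditions for a
general process (their Q.1), and for conditions at a given distance $t$
that involve $v$ only near $0$ and near $t$ (their Q.2). We answer both
questions for arbitrary $\mu$. The relevant quantity is the
\emph{Christoffel function}
\begin{equation}\label{eq:chr}
\lambda_a(\xi):=\inf\Big\{\expec\Big|\int\phi\,dX\Big|^2:\
\phi\in C_0^\infty(-a,a),\ \int\phi(s)e^{is\xi}\,ds=1\Big\},
\end{equation}
known in signal processing as Capon's minimum variance spectrum
\cite{Capon}. It depends only on the values of $v$ on $(-2a,2a)$. Consider
the condition that, for some $a>0$ and some $h\in L^2(\R)$,
\begin{equation}\tag{$\mathrm C_t$}
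v''(s)=\int_\R e^{is\xi}h(\xi)\lambda_a(\xi)\,d\xi
\quad\text{in a neighbourhood of }t,
\end{equation}
in the sense of distributions. Our main result, Theorem \ref{th:main}, says
that $(\mathrm C_t)$ holds exactly when $I_a(t)$ is finite for small $a$,
and that

\smallskip
\emph{$X$ is locally independent if and only if $\lambda_a(0)\to\infty$ as
$a\searrow0$ and $(\mathrm C_t)$ holds for all $t>0$.}
\smallskip

\noindent
The first requirement means that the error in estimating a linear drift
blows up as the observation interval shrinks. When the local masses of
$\mu$ vary moderately, $(\mathrm C_t)$ becomes an explicit smoothness
condition on $v$. We also show that every locally independent process
satisfies
$$
I_a(t)=\big(\tfrac18v''(t)^2+o(1)\big)\lambda_a(0)^{-2}
$$
at each $t$ where $v$ is analytic. For FBM this is the rate $a^{4-4H}$ of
\cite{NS}.

The questions of \cite{NS} were recently taken up by Zhao \cite{Zhao}. That
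paper expresses local independence for arbitrary spectra through the values
of $v$ at rational times. It also gives a local covariance test, which
covers for instance spectral densities bounded above and away from zero,
and it constructs examples for Q.3 and Q.4. Our Corollary \ref{co:mod}
overlaps with that test. The closest classical results concern equivalence
of Gaussian measures. There, conditions like $(\mathrm C_t)$, with the
spectral density in place of $\lambda_a$, are known for regular densities
such as those comparable to a power \cite[Chapter III]{IR}. More generally,
diagonals of reproducing kernels have been used to get sufficient
conditions \cite{vZ,SX}.

The main point of the present paper is that $(\mathrm C_t)$ is
\emph{necessary} without any regularity of $\mu$. We show that a positive
angle between two windows forces a curvature bound on the Christoffel
function in the complex plane. This bound makes the Ohsawa--Takegoshi
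extension theorem applicable.

Section 2 reduces the problem to a comparison of two norms. Section 3
establishes the properties of the Christoffel function, and Section 4
contains the main results. The last section treats equivalence of measures
and gives two examples and some questions.

\section{Preliminaries I: mutual information and Hilbert--Schmidt forms}

The letter $c$ denotes a positive constant that may change from line to
line, and $f\sim g$ means $c^{-1}g\le f\le cg$. We write $z=x+iy$ and
$z'=x'+iy'$. Lebesgue measure is $dA$ on $\C$ and $dV$ on $\C^2$. The norm
of $L^2(\mu)$ is $\|\cdot\|$, and $\sinc u=(\sin u)/u$.

Let $\D_a$ be the space of transforms $F(z)=\int\phi(s)e^{isz}ds$ of
complex functions $\phi\in C_0^\infty(-a,a)$. By the Paley--Wiener theorem,
these are the entire functions for which there is an $a'<a$ with
$$
|F(z)|\le c_N(1+|z|)^{-N}e^{a'|y|}\quad\text{for all }N.
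$$
In particular, $\D_a$ is preserved by translations, by multiplication by
polynomials, and by dividing out a zero. We call $G\in\D_a$ a \emph{bump}
if it is the transform of an even probability density. Then $G(0)=1$, and
$|G|\le1$ on $\R$.

Let $\HH_a$ be the closure of $\D_a$ in $L^2(\mu)$, and let
$\HH_0:=\bigcap_{a>0}\HH_a$ be the \emph{germ}. Denote the orthogonal
projection onto $\HH_a$ by $P_a$, and multiplication by $e^{it\xi}$ by
$U_t$. The isometry $F\mapsto\int\phi\,dX=-\int\phi'(s)X_s\,ds$ identifies
$U_t\HH_a$ with the closed complex span of the increments of $X$ in
$(t-a,t+a)$; compare \cite[Lemma 3]{NS}. Put
$$
T_a(t):=P_aU_tP_a.
$$
Then $\|T_a(t)\|$ is the cosine of the angle between the two windows. By
the theorem of Gelfand and Yaglom (\cite{GY}, \cite[Theorem 2]{NS}),
$I_a(t)$ is finite if and only if $T_a(t)$ is a Hilbert--Schmidt operator
with $\|T_a(t)\|<1$. In that case $I_a(t)=-\frac12\sum\log(1-s_j^2)$, where
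the $s_j$ are the singular values of $T_a(t)$. Hence
\begin{equation}\label{eq:gy}
\tfrac12\|T_a(t)\|_{HS}^2\le I_a(t)\le
\frac{\|T_a(t)\|_{HS}^2}{2(1-\|T_a(t)\|^2)}.
\end{equation}

Let $w$ be a distribution on $(-2a,2a)$. If $\Phi\in\D_{2a}$ is the
transform of $\phi$, write $w[\Phi]:=\langle w,\phi\rangle$. Let $\D_a^2$
be the space of transforms $\Psi(z,z')$ of functions in
$C_0^\infty((-a,a)^2)$. The restriction $\Psi^\Delta(z):=\Psi(z,z)$ belongs
to $\D_{2a}$. Define $N_a(w),M_a(w)\in[0,\infty]$ as the least constants in
\begin{align*}
|w[\Psi^\Delta]|&\le N_a(w)\,\|\Psi\|_{L^2(\mu\otimes\mu)},&&\Psi\in\D_a^2,\\
|w[\Phi]|&\le M_a(w)\,\|\Phi\lambda_a\|_{L^2(\R)},&&\Phi\in\D_{2a},
\end{align*}
with the value $\infty$ if no finite constant works.

Sums of tensor products are dense among test functions. Therefore $N_a(w)$
is the Hilbert--Schmidt norm on $\HH_a$ of the form
$(F,G)\mapsto w[F\overline G]$. For the covariance $r:=v''/2$ and its
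translate $r_t:=r(t+\cdot)$ we have $r_t[\Phi]=\int\Phi e^{it\xi}d\mu$, so
\begin{equation}\label{eq:N}
N_a(r_t)=\|T_a(t)\|_{HS}.
\end{equation}
Viewing such forms through restriction to the diagonal goes back to
Aronszajn \cite{Aronszajn}; see also \cite{LR}.

By the Riesz representation theorem, $M_a(w)$ is the least $L^2$-norm of a
function $h$ with $w(s)=\int e^{is\xi}h\lambda_a\,d\xi$ on $(-2a,2a)$.
Since $\lambda_a$ increases as $a$ decreases, \emph{$(\mathrm C_t)$ holds
if and only if $M_a(r_t)<\infty$ for all small $a$.} Thus our task is to
compare $N_a$ with $M_a$.

\section{Preliminaries II: the Christoffel function}

For $z\in\C$ put
$$
K_a(z):=\sup\{|F(z)|^2:F\in\D_a,\ \|F\|\le1\}\in(0,\infty].
$$
This function is even and lower semicontinuous, and $\lambda_a=1/K_a$ on $\R$.

\begin{lemma}\label{le:basic}
{\rm (i)} If $0<a'<a$, then $K_a(z)\ge c\,e^{2a'|y|}/(1+x^2)$.

\noindent{\rm (ii)} If $a<b$ and $F\in\D_a$, then
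$\int_\R|F|^2\lambda_b\,d\xi\le\frac{\pi}{b-a}\|F\|^2$.
\end{lemma}

\begin{proof}
(i) Take a bump $G$ whose density is supported in $\{a'\le|s|<a\}$. The
function $F=G(\cdot-x)$ satisfies $F(z)=G(iy)\ge\frac12e^{a'|y|}$ and
$\|F\|^2\le c(1+x^2)$.

(ii) The function $F\sinc((b-a)(\cdot-x))$ belongs to $\D_b$. Hence
$$
|F(x)|^2\lambda_b(x)\le\int|F(\xi)|^2\sinc^2((b-a)(\xi-x))\,d\mu(\xi).
$$
Integrate in $x$.
\end{proof}

All further regularity will come from the uncertainty inequality
\begin{equation}\label{eq:U}
\|(\xi-x)F\|\ge\kappa\|F\|\qquad\text{for all }F\in\D_a,\ x\in\R,
\end{equation}
where $\kappa>0$.

\begin{lemma}\label{le:unc}
If $\|T_a(t)\|\le\gamma<1$ for some $t>0$, then \eqref{eq:U} holds with
$\kappa=(1-\gamma)/t$.
\end{lemma}

\begin{proof}
We have
$(1-\gamma)\|F\|^2\le\big|\int(1-e^{it(\xi-x)})|F|^2d\mu\big|
\le t\,\|(\xi-x)F\|\,\|F\|$.
\end{proof}

Part (i) of the next lemma belongs to the Krein--de Branges theory
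\cite{DM}. We include its short proof.

\begin{lemma}\label{le:curv}
Assume \eqref{eq:U}.

\noindent{\rm (i)} The function $K_a$ is locally bounded, so that $\HH_a$
is a reproducing kernel Hilbert space of entire functions. If $F\in\HH_a$
and $F(z)=0$, then $F/(\cdot-z)$ belongs to $\HH_a$ and has norm at most
$(\kappa^2+y^2)^{-1/2}\|F\|$.

\noindent{\rm (ii)} The function $\log K_a$ is smooth, and
\begin{equation}\label{eq:curv}
0\le\Delta\log K_a(z)\le\frac4{\kappa^2+y^2}.
\end{equation}

\noindent{\rm (iii)} Every entire function $F$ satisfies
$$
\int_\R|F|^2d\mu\le c(\kappa)\int_{|y|<1}\frac{|F|^2}{K_a}\,dA.
$$
\end{lemma}

\begin{proof}
Write $K=K_a$.

(i) Multiplication by $\xi$ on $\D_a$ is a densely defined symmetric
operator in $\HH_a\ne\{0\}$. By \eqref{eq:U}, its closure $S$ satisfies
\begin{equation}\label{eq:S}
\|(S-z)F\|^2\ge(\kappa^2+y^2)\|F\|^2,\qquad z\in\C.
\end{equation}
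Suppose that $K(z)=\infty$. Then the kernel $(\xi-z)\D_a$ of evaluation at
$z$ is dense, so $z$ lies in the resolvent set of $S$. By \eqref{eq:S},
this set contains a disc of radius $\kappa$ around each of its points.
Hence it is all of $\C$. Then $S$ is self-adjoint with empty spectrum,
which is impossible. So $K$ is finite everywhere.

Fix $z$ and $F_0\in\D_a$ with $F_0(z)=1$. Every $F\in\D_a$ can be written
as $F(z)F_0+(\cdot-z)F_1$, where $F_1\in\D_a$ and $\|F_1\|\le c_z\|F\|$ by
\eqref{eq:S}. Thus
$$
K(z')^{1/2}\le K(z)^{1/2}|F_0(z')|+c_z|z'-z|K(z')^{1/2},
$$
and $K$ is bounded near $z$. Finally, if $F\in\HH_a$ vanishes at $z$ and
$\D_a\ni F_n\to F$, then $F_n-F_n(z)F_0\to F$. Divide these functions by
$\xi-z$ and use \eqref{eq:S}.

(ii) Let $k_z$ and $k_z'$ represent the functionals $F\mapsto F(z)$ and
$F\mapsto F'(z)$. The function $K(z)=\|k_z\|^2$ is real-analytic and
positive. Differentiation gives the classical formula
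$$
\tfrac14\Delta\log K(z)
=\frac{\|k_z'\|^2-|(k_z',k_z)|^2/\|k_z\|^2}{K(z)}
=\sup_{F(z)=0,\ \|F\|\le1}\frac{|F'(z)|^2}{K(z)}.
$$
For such $F$, the number $F'(z)$ is the value of $F/(\cdot-z)$ at $z$. By
(i), $|F'(z)|^2\le K(z)/(\kappa^2+y^2)$.

(iii) All constants below depend only on $\kappa$. Fix $x\in\R$. By
\eqref{eq:curv}, the logarithmic potential of the restriction of
$\Delta\log K$ to the disc $B(x,2)$ is bounded on that disc by a constant.
Subtracting it from $\log K$ leaves a harmonic function. So there is a
zero-free analytic function $g$ on $B(x,2)$ with $K\sim|g|^2$.

Let $k=k_x/\|k_x\|$. The analytic function $k/g$ is bounded by a constant
on $B(x,2)$, and its modulus at $x$ is bounded below. By Cauchy's estimate,
$|k/g|$ is bounded below on $J=[x-\rho,x+\rho]$ for some
$\rho=\rho(\kappa)\le\frac12$. Since $\|k\|=1$, we get
$\int_J|g|^2d\mu\le c$. Consequently
$$
\int_J|F|^2d\mu\le c\sup_J|F/g|^2\le c\int_{B(x,1)}|F|^2K^{-1}dA.
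$$
Sum over $x\in2\rho\mathbf Z$.
\end{proof}

The description of the germ by entire functions originates in \cite{LM}. We
need the following facts.

\begin{lemma}\label{le:germ}
Assume \eqref{eq:U} for some $a$.

\noindent{\rm (i)} $\HH_0=\{0\}$ if and only if
$\lambda_\varepsilon(0)\to\infty$ as $\varepsilon\searrow0$.

\noindent{\rm (ii)} If $\lambda_b(\xi)\ge c(1+|\xi|)^{-N}$ for some $b$ and
$N$, then $\HH_0$ consists of the polynomials that belong to $L^2(\mu)$.
\end{lemma}

\begin{proof}
(i) With $k_0\in\HH_a$ as above,
$K_\varepsilon(0)=\|P_\varepsilon k_0\|^2\to\|P_0k_0\|^2$. The limit is zero
exactly when all elements of $\HH_0$ vanish at the origin. By Lemma
\ref{le:curv}(i), zeros can be divided out within $\HH_0$. So this happens
only if $\HH_0=\{0\}$.

(ii) Let $\varepsilon\le\min(a,b)$. The Phragm\'en--Lindel\"of principle gives
$$
|F(z)|\le c\|F\|(1+|z|)^Ne^{\varepsilon|y|}
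$$
for $F\in\D_\varepsilon$, with $c$ independent of $\varepsilon$. The bound
extends to $\HH_\varepsilon$. Letting $\varepsilon\to0$, we see that the
elements of $\HH_0$ are polynomials. Conversely, let $p\in L^2(\mu)$ be a
polynomial and let $G\in\D_1$ be a bump. Then
$pG(\varepsilon\,\cdot)\in\D_\varepsilon$ tends to $p$ in $L^2(\mu)$.
\end{proof}

We shall twice add a small white noise to the process. Suppose that $\mu$
satisfies \eqref{eq:U}. After decreasing $\kappa$, we may assume
$\kappa\le\pi/(2a)$. Then Lebesgue measure satisfies \eqref{eq:U} by
Wirtinger's inequality, and so does $\mu_\eta:=\mu+\eta\,d\xi$, with the
same $\kappa$. By Plancherel's theorem, the corresponding function
$K_a^\eta$ obeys
\begin{equation}\label{eq:white}
K_a^\eta(z)\le c_\eta e^{2a|y|}.
\end{equation}
Interchanging two infima shows that $1/K_a^\eta\downarrow1/K_a$ pointwise
as $\eta\searrow0$.

Finally, we quote the Ohsawa--Takegoshi theorem \cite{OT}. The form below
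is the main theorem of \cite{Ohsawa} for the diagonal of $\C^2$ and the
trivial line bundle.

\begin{theorem}\label{th:OT}
Let $p$ be plurisubharmonic on $\C^2$, and let $\Phi$ be entire with
$\int_\C|\Phi|^2e^{-p(z,z)}dA<\infty$. Then there is an entire function
$\Psi$ on $\C^2$ with $\Psi^\Delta=\Phi$ and
$$
\int_{\C^2}\frac{|\Psi|^2e^{-p}}{(1+|z-z'|^2)^2}\,dV
\le c\int_\C|\Phi|^2e^{-p(z,z)}\,dA,
$$
where $c$ is an absolute constant.
\end{theorem}

\section{Statement and proof of the main results}

We first compare the two norms of Section 2.

\begin{theorem}\label{th:trace}
Let $0<a<b$, and let $w$ be a distribution on $(-2b,2b)$.

\noindent{\rm (i)} For every $\mu$ we have
$N_a(w)\le(\pi/(b-a))^{1/2}M_b(w)$.

\noindent{\rm (ii)} If \eqref{eq:U} holds, then
$M_a(w)\le c(a,b,\kappa)N_b(w)$.
\end{theorem}

\begin{proof}
(i) Let $\Psi\in\D_a^2$. The definition of $\lambda_b$, applied in the
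second variable, gives
$$
|\Psi(\xi,\xi)|^2\lambda_b(\xi)\le\int|\Psi(\xi,\xi')|^2d\mu(\xi').
$$
Multiply by $\lambda_b(\xi)$, integrate in $\xi$, and apply Lemma
\ref{le:basic}(ii) in the first variable. The result is
$$
\|\Psi^\Delta\lambda_b\|_{L^2(\R)}^2\le
\frac\pi{b-a}\|\Psi\|_{L^2(\mu\otimes\mu)}^2,
$$
which proves (i).

(ii) Assume $N_b(w)<\infty$ and fix $\Phi\in\D_{2a}$. We must show that
\begin{equation}\label{eq:goal}
|w[\Phi]|^2\le c(a,b,\kappa)N_b(w)^2\int_\R|\Phi|^2\lambda_a^2\,d\xi.
\end{equation}
It suffices to do this for the measures $\mu_\eta$. Indeed, replacing $\mu$
by $\mu_\eta$ does not increase $N_b(w)$, and the integrals converge as
$\eta\to0$ by Lemma \ref{le:basic}(i) and dominated convergence. So we may
assume that $K:=K_a$ satisfies \eqref{eq:white}. Put $\delta=(b-a)/4$.

\emph{Step 1: from the line to the plane.} By \eqref{eq:curv}, for $y>0$,
$$
\Delta\big(2\log K+16\log(1+y/\kappa)\big)
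\le\frac8{\kappa^2+y^2}-\frac{16}{(\kappa+y)^2}\le0.
$$
Hence $|\Phi|^2K^{-2}(1+y/\kappa)^{-16}$ is subharmonic in the upper
half-plane. It is continuous up to the boundary, and it tends to zero at
infinity by Lemma \ref{le:basic}(i). So it is dominated by the Poisson
integral of its boundary values. Integrating in $x$, and arguing likewise
in the lower half-plane, we obtain
$$
\int_\R\frac{|\Phi(x+iy)|^2}{K(x+iy)^2}\,dx
\le(1+|y|/\kappa)^{16}\int_\R|\Phi|^2\lambda_a^2\,d\xi.
$$
Therefore
\begin{equation}\label{eq:area}
Q:=\int_\C|\Phi|^2K^{-2}e^{-4\delta|y|}\,dA
\le c(\delta,\kappa)\int_\R|\Phi|^2\lambda_a^2\,d\xi.
\end{equation}

\emph{Step 2: extension from the diagonal.} The weight
$$
p(z,z'):=\log K(z)+\log K(z')+2\delta(|y|+|y'|)
$$
is plurisubharmonic. Let $\Psi$ be the extension of $\Phi$ given by Theorem
\ref{th:OT}. Choose a bump $G\in\D_\delta$ and set
$\Psi_0(z,z'):=\Psi(z,z')G(z-z')$. For $|y|,|y'|<1$ we have
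$|G(z-z')|\le c(\delta)(1+|z-z'|^2)^{-1}$. Lemma \ref{le:curv}(iii),
applied in each variable, gives
\begin{equation}\label{eq:ext}
\|\Psi_0\|_{L^2(\mu\otimes\mu)}^2
\le c(\kappa)\int_{|y|,|y'|<1}\frac{|\Psi_0|^2}{K(z)K(z')}\,dV
\le c(\delta,\kappa)Q.
\end{equation}

\emph{Step 3: passage to test functions.} By \eqref{eq:white}, the estimate
in Theorem \ref{th:OT}, and the mean value inequality on unit balls,
$$
|\Psi(z,z')|\le C(1+|z-z'|^2)e^{(a+\delta)(|y|+|y'|)}
$$
with some finite $C$. Since $a+3\delta<b$, the Paley--Wiener theorem shows that
$$
\Psi_\varepsilon(z,z'):=\Psi_0(z,z')G(\varepsilon z)G(\varepsilon z')
$$
belongs to $\D_b^2$ for $0<\varepsilon\le1$. Moreover,
$|\Psi_\varepsilon|\le|\Psi_0|$ on $\R^2$ and
$\Psi_\varepsilon^\Delta=\Phi\,G(\varepsilon\,\cdot)^2$. Thus
$$
\big|w[\Phi\,G(\varepsilon\,\cdot)^2]\big|
\le N_b(w)\|\Psi_0\|_{L^2(\mu\otimes\mu)}.
$$
Multiplication by $G(\varepsilon\,\cdot)^2$ is a mollification in the time
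variable, so the left side tends to $|w[\Phi]|$ as $\varepsilon\to0$. Now
\eqref{eq:area} and \eqref{eq:ext} give \eqref{eq:goal}.
\end{proof}

We come to the characterization.

\begin{theorem}\label{th:main}
Let the spectral measure $\mu$ be arbitrary.

\noindent{\rm (i)} For $0<a<b$ and $t>0$,
$$
M_b(r_t)<\infty\ \Longrightarrow\ I_a(t)<\infty,\qquad
I_b(t)<\infty\ \Longrightarrow\ M_a(r_t)<\infty.
$$
In particular, $I_a(t)$ is finite for small $a$ if and only if
$(\mathrm C_t)$ holds.

\noindent{\rm (ii)} $X$ is locally independent at distance $t$ if and only
if $(\mathrm C_t)$ holds and $\HH_0\perp U_t\HH_0$. If
$\lambda_a(0)\to\infty$ as $a\searrow0$, then $(\mathrm C_t)$ alone is
necessary and sufficient.

\noindent{\rm (iii)} $X$ is locally independent if and only if
$\lambda_a(0)\to\infty$ as $a\searrow0$ and $(\mathrm C_t)$ holds for every
$t>0$.
\end{theorem}

\begin{proof}
(i) If $I_b(t)<\infty$, then $\|T_b(t)\|<1$, and $N_b(r_t)<\infty$ by
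\eqref{eq:N}. Lemma \ref{le:unc} and Theorem \ref{th:trace}(ii) give
$M_a(r_t)<\infty$.

Conversely, suppose that $r_t(s)=\int e^{is\xi}h\lambda_b\,d\xi$ on
$(-2b,2b)$, with $h\in L^2(\R)$. Choose $a'\in(a,b)$. By Theorem
\ref{th:trace}(i), $T_{a'}(t)$ and $T_a(t)$ are Hilbert--Schmidt. It remains
to exclude $\|T_a(t)\|=1$.

In that case compactness gives a non-zero $F\in\HH_a$ with $U_tF\in\HH_a$.
The functions $U_sF$ with $|s|<a'-a$ all lie in
$\HH_{a'}\cap U_{-t}\HH_{a'}$. This space is finite-dimensional, because
the compact operator $T_{a'}(t)$ is isometric on it. Hence $qF=0$ in
$L^2(\mu)$ for some non-zero exponential sum $q(\xi)=\sum c_je^{is_j\xi}$
with $|s_j|<a'-a$.

By Lemma \ref{le:basic}(ii), the identity on $\D_{a'}$ extends to a bounded
map $J:\HH_{a'}\to L^2(\lambda_b\,d\xi)$. Approximating $F$ from $\D_a$
gives $q\,JF=J(qF)=0$. Since $q\ne0$ almost everywhere, $JF=0$. The same
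approximation gives, for all $G\in\D_a$,
$$
(U_tF,G)=\int JF\;\overline G\,h\lambda_b\,d\xi=0;
$$
here $Gh\in L^2(\lambda_b\,d\xi)$ because $|G|^2\lambda_b$ is bounded. This
contradicts $0\ne U_tF\in\HH_a$.

(ii) The necessity of $(\mathrm C_t)$ follows from (i). Assume
$(\mathrm C_t)$ and fix $a$ with $I_a(t)<\infty$. As
$\varepsilon\searrow0$, the projections $P_\varepsilon$ converge strongly
to $P_0$. Since $T_a(t)$ is Hilbert--Schmidt,
$$
T_\varepsilon(t)=P_\varepsilon T_a(t)P_\varepsilon\longrightarrow P_0U_tP_0
$$
in the Hilbert--Schmidt norm. By \eqref{eq:gy}, $I_\varepsilon(t)\to0$ if
and only if $P_0U_tP_0=0$. The last assertion follows from Lemmas
\ref{le:unc} and \ref{le:germ}(i).

(iii) Sufficiency is contained in (ii). If $X$ is locally independent, then
$(\mathrm C_t)$ holds and $(U_tF,F)=0$ for all $t>0$ and $F\in\HH_0$.
Letting $t\to0$ gives $\HH_0=\{0\}$. Lemmas \ref{le:unc} and
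\ref{le:germ}(i) now yield $\lambda_a(0)\to\infty$.
\end{proof}

The conditions in (ii) involve $v$ only near $0$ and near $t$. They can be
made explicit for a large class of spectral measures, which may be singular
or even discrete.

\begin{corollary}\label{co:mod}
{\rm (i)} Suppose that for some $L$ and $N$ the function
$m(\xi):=\mu([\xi-L,\xi+L])$ satisfies
\begin{equation}\label{eq:mod}
m(\xi+\eta)\le c(1+|\eta|)^Nm(\xi),\qquad\xi,\eta\in\R.
\end{equation}
Let $n\ge0$ be the number of mean-square derivatives of $X$. Then $X$ is
locally independent at distance $t$ if and only if
$$
\int_\R\frac{|\widehat{\chi v''}(\xi)|^2}{m(\xi)^2}\,d\xi<\infty
$$
for some $\chi\in C_0^\infty(\R)$ equal to $1$ near $t$, and
$v^{(j)}(t)=0$ for $2\le j\le2n$.

\noindent{\rm (ii)} Suppose that $v(s)-|s|^{2H}$ is of class $C^3$ near the
origin, where $0<H<1$. Then $X$ is locally independent at distance $t$ if
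and only if $v$ belongs to the Sobolev space $W^{2H+1,2}$ near $t$.
\end{corollary}

\begin{proof}
(i) Since $\mu\ne0$, \eqref{eq:mod} gives $m(\xi)\ge c(1+|\xi|)^{-N}$. We
claim that $\lambda_a\sim m$ for each fixed $a\le1/(8L)$. Let $G\in\D_a$ be
a bump. By \eqref{eq:mod}, $\lambda_a(x)\le\|G(\cdot-x)\|^2\le c\,m(x)$.

For the converse we use a sampling argument of Bernstein and Beurling. Let
$F\in\D_a$ with $\|F\|\le1$. For each $j\in\mathbf Z$ choose $\xi_j$ with
$|\xi_j-x-2jL|\le L$ and $|F(\xi_j)|^2\le1/m(x+2jL)$. Every real point is
within $2L$ of some $\xi_j$. Bernstein's inequality for $\Phi=FG(\cdot-x)$
gives $\|\Phi\|_\infty\le\sup_j|\Phi(\xi_j)|+4aL\|\Phi\|_\infty$. Hence
$$
|F(x)|^2\le4\sup_j\frac{|G(\xi_j-x)|^2}{m(x+2jL)}\le\frac c{m(x)},
$$
which proves the claim.

By \eqref{eq:mod} and Young's inequality, convolution with $\widehat\chi$
is bounded on $L^2(m^{-2}d\xi)$. So $(\mathrm C_t)$ is equivalent to the
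stated integral condition. When it holds, Theorem \ref{th:main}(i) and
Lemmas \ref{le:unc} and \ref{le:germ}(ii) show that $\HH_0$ consists of the
polynomials of degree less than $n$. Then $\HH_0\perp U_t\HH_0$ means that
$\int\xi^je^{it\xi}d\mu=0$ for $0\le j\le2n-2$. This is the condition on
the derivatives of $v$.

(ii) Let $G\in\D_a$ be a bump with density $\phi$, where $a$ is small. Then
$$
\|G(\cdot-x)\|^2=\langle r,(\phi*\phi)e^{-ix\,\cdot}\rangle.
$$
The spectral density of FBM is a multiple of $|\xi|^{1-2H}$, so the term
$|s|^{2H}$ contributes $\sim|x|^{1-2H}$ for large $|x|$. The $C^3$
remainder contributes $O(|x|^{-1})$. Thus $\|G(\cdot-x)\|^2\sim|x|^{1-2H}$
for large $|x|$.

It follows first that $\mu([x,x+1])\le c(1+|x|)^{1-2H}$ for all $x$.
Consequently the region $|\xi-x|>L$ contributes at most
$cL^{-1}(1+|x|)^{1-2H}$ to $\|G(\cdot-x)\|^2$. For $L$ large enough we get
$m(x)\sim(1+|x|)^{1-2H}$. Now (i) applies with $n=0$, and its condition
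says that $v''\in W^{2H-1,2}$ near $t$.
\end{proof}

The curvature bound also determines the speed of convergence. Following
\cite{NS}, we call $X$ \emph{locally independent in the weak sense} if
$\|T_a(t)\|\to0$ as $a\searrow0$ for all $t>0$. By \eqref{eq:gy}, local
independence implies this property.

\begin{theorem}\label{th:rate}
Let $X$ be locally independent in the weak sense, and let $v$ be
real-analytic near $t>0$. Then, as $a\searrow0$, we have
$\lambda_a(0)\to\infty$ and
$$
\|T_a(t)\|=\frac{|v''(t)|+o(1)}{2\lambda_a(0)},\qquad
I_a(t)=\frac{v''(t)^2+o(1)}{8\lambda_a(0)^2}.
$$
In particular, the two notions of local independence coincide when $v$ is
real-analytic on $(0,\infty)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{le:unc} at arbitrarily small distances. It shows that
\eqref{eq:U} holds for small $a$ with $\kappa=\kappa(a)\to\infty$, and we
may take $\kappa\le\pi/(2a)$. As in Theorem \ref{th:main}(iii), we get
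$\HH_0=\{0\}$ and $\lambda_a(0)\to\infty$. We claim that
\begin{equation}\label{eq:growth}
K_a(z)\le K_a(0)e^{2\pi|z|/\kappa}.
\end{equation}

It suffices to prove this for $\mu_\eta$, so assume \eqref{eq:white}. Let
$u=\log(K_a/K_a(0))$ and $d\nu=\frac1{2\pi}\Delta u\,dA$. The measure $\nu$
is even and has bounded density, and $\nu(B(0,R))\le4R/\kappa$ by
\eqref{eq:curv}. Therefore
$$
u_1(z):=\frac12\int\log\Big|1-\frac{z^2}{\zeta^2}\Big|\,d\nu(\zeta)
\le\frac2\kappa\int_0^\infty\log\Big(1+\frac{|z|^2}{R^2}\Big)dR
=\frac{2\pi|z|}\kappa.
$$
Both $u$ and $u_1$ are even and subharmonic, have Riesz measure $\nu$,
vanish at $0$, and are bounded above by $c(1+|z|)$. Hence the means of
$|u|$ and $|u_1|$ over $|z|=R$ are $O(R)$. The harmonic function $u-u_1$ is
thus affine. Being even and zero at $0$, it vanishes. This proves
\eqref{eq:growth}.

For $n\ge1$, Cauchy's estimate on the circle of radius $n\kappa/\pi$ shows
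that the functional $F\mapsto F^{(n)}(0)$ has norm at most
$(e\pi/\kappa)^nK_a(0)^{1/2}$ on $\HH_a$. The distribution $w(s)=s^n$ acts
by $w[\Phi]=(-i)^n\Phi^{(n)}(0)$. By Leibniz' rule,
$$
N_a(s^n)\le(2e\pi/\kappa)^nK_a(0).
$$
Expand $r(t+s)$ in its Taylor series, whose coefficients grow at most
geometrically. For small $a$ we obtain
$N_a(r_t-r(t))\le cK_a(0)/\kappa$. The constant $r(t)$ defines the rank-one
form $r(t)F(0)\overline{G(0)}$, of norm $|r(t)|K_a(0)$. So both
$\|T_a(t)\|$ and $\|T_a(t)\|_{HS}$ equal $(|r(t)|+O(1/\kappa))K_a(0)$. Now
use \eqref{eq:gy}.
\end{proof}

\section{Generalizations, examples and open questions}

Theorem \ref{th:trace} holds for every distribution $w$, so it applies to
the difference of two covariances as well. The hypothesis of the next
theorem is satisfied, for instance, by every process with strongly mixing
increments, however irregular its spectral density.

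\begin{theorem}\label{th:equiv}
Let $X$ and $Y$ be two processes as in the introduction, and let
$0<R\le\infty$. Define $T_a$ and $\lambda_a$ by means of $X$. Assume that
for each $a<R$ there is a $t>0$ with $\|T_a(t)\|<1$. Then the laws of $X$
and $Y$ on $[-a,a]$ are equivalent for all $a<R$ if and only if for each
$a<R$ there is an $h\in L^2(\R)$ with
$$
v_Y''(s)-v_X''(s)=\int_\R e^{is\xi}h(\xi)\lambda_a(\xi)\,d\xi
\quad\text{on }(-2a,2a).
$$
\end{theorem}

\begin{proof}
Put $w=(v_Y''-v_X'')/2$. By the Feldman--H\'ajek theorem
\cite[Chapter III]{IR}, the laws are equivalent on $[-a,a]$ if and only if
$N_a(w)<\infty$ and $1+B_a$ is invertible. Here $B_a$ is the operator on
$\HH_a$ given by the form $w[F\overline G]$. By Lemma \ref{le:unc} and
Theorem \ref{th:trace}, $N_a(w)$ is finite for all $a<R$ if and only if
$M_a(w)$ is.

It remains to see that invertibility then follows. Let $a<b<R$ and
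$(1+B_a)F=0$. The operator $1+B_b$ is non-negative, since it represents the
covariance of $Y$. By stationarity and approximation from $\D_a$, we have
$((1+B_b)U_sF,U_sF)=0$ for $|s|<b-a$. So these functions $U_sF$ lie in the
finite-dimensional kernel of $1+B_b$. By Lemma \ref{le:curv}(i) they are
the entire functions $e^{isz}F(z)$, which are linearly independent unless
$F=0$. Thus $1+B_a$ is injective, and it is invertible because $B_a$ is
compact.
\end{proof}

The next two examples lie outside the class \eqref{eq:mod}. The first shows
that the asymptotics of $v$ at the origin, together with smoothness
elsewhere, do not decide local independence. (An earlier example where
local independence fails at all distances is in \cite{Zhao}.)

\begin{example}
\emph{There is a process with a bounded spectral density, with
$v\in C^\infty(0,\infty)$ and $v(s)/|s|\to1$ as $s\to0$, which is
determined by its increments on any interval.}

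Take $\chi\in C_0^\infty(-\frac12,\frac12)$ with $0\le\chi\le1$ and
$\chi=1$ on $[-\frac14,\frac14]$. Let $d\mu=f\,d\xi$, where
$$
2\pi f(\xi)=1-\sum_{k\ge1}\chi\big(\sqrt k\,(4^{-k}|\xi|-1)\big).
$$
Since $f^{(j)}(\xi)=O(|\xi|^{-j/2})$ for all $j$, the function $v$ is
smooth off the origin. As $s\to0$, we have $2\pi f(\cdot/s)\to1$ locally in
measure, so $v(s)/|s|\to1$.

Beurling's gap theorem \cite[Chapter VII.A]{Koosis} concerns a finite
complex measure that vanishes on disjoint intervals
$(\alpha_k,\beta_k)\subset(1,\infty)$ with
$\sum(\beta_k/\alpha_k-1)^2=\infty$. It says that the measure is zero if
its Fourier transform vanishes on an interval. Our $f$ vanishes on such a
family of intervals. If $u\in L^2(\mu)$ is orthogonal to $\HH_a$ and
$G\in\D_{a/2}$ is a bump, the theorem applies to $uGf\,d\xi$ and gives
$u=0$. Thus $\HH_a=L^2(\mu)$ for all $a>0$.
\end{example}

The second example shows that local independence does not imply
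\eqref{eq:mod}. Here $\lambda_a$ is positive, but not comparable to any of
the functions $m$.

\begin{example}
\emph{There is a locally independent process whose spectral measure has
arbitrarily long gaps.}

We shall choose large integers $n_k\ge2k$, and then a rapidly increasing
sequence $x_k$. Put $l_k=2^kn_k$ and
$$
q_k(\xi)=\big(1-\sinc^2(\xi/l_k)\big)^{n_k},\qquad
f_j(\xi)=\prod_{k>j}q_k(\xi-x_k)q_k(\xi+x_k).
$$
The Fourier transform of $f_j$ is supported in $[-2^{2-j},2^{2-j}]$, and
$$
(1+3l_k^2/\xi^2)^{-n_k}\le q_k(\xi)\le\min\big(1,(\xi/l_k)^{2n_k}\big).
$$
Hence the Poisson integral of $\log(1/q_k)$ is at most
$W_k(z):=2n_k\log(1+2l_k/|z|)$.

Let $K^*$ be the function $K_1$ of the measure $f_0\,d\xi$. If $F\in\D_1$
and $\int|F|^2f_0=1$, the Poisson and Jensen inequalities give
$$
\log|F(z)|^2\le2|y|-\log(\pi|y|)+\sum_{k,\pm}W_k(z\pm x_k).
$$
We average this over circles centered at $x\in\R$. Radius $1$ gives
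$K^*(x)\le c(1+|x|)$, provided that the $x_k$ grow fast enough. For
$|x-x_k|\le k$ we use radius $n_k$. On that circle
$W_k(z-x_k)\le2n_k\log(1+2^{k+2})$, and the other terms of the sum add up to
at most $1$, again by fast growth. So for such $x$,
$$
f_0(x)K^*(x)\le\big(e^3(1+2^{k+2})^2n_k^{-2}\big)^{n_k}\le\frac{2^{-k}}{8k},
$$
where the last inequality is our choice of $n_k$.

Let $\Gamma=\bigcup_k\{\xi:||\xi|-x_k|\le k\}$ and
$d\mu=f_0\mathbf 1_{\R\setminus\Gamma}\,d\xi$. Since
$\int_\Gamma f_0K^*\le\frac12$, the function $K_1$ of $\mu$ is at most
$2K^*$. Write $d\mu=(f_j+g_j)\,d\xi$. Then
$|g_j|\le c_j(1+\xi^2)^{-1}+f_0\mathbf 1_\Gamma$, so $g_jK_1\in L^2(\R)$.
This gives $(\mathrm C_t)$ for $t>2^{2-j}$, and hence for all $t>0$.
Finally, $\mu(\R)=\infty$ when the $x_k$ grow fast, so $\HH_0=\{0\}$ by
Lemma \ref{le:germ}(ii). The process is locally independent by Theorem
\ref{th:main}(ii).
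\end{example}

We close with three questions that our method leaves open.

\medskip

{\bf Q.1}\quad Does Theorem \ref{th:main} extend to Gaussian fields on
$\R^n$? The extension theorem is available there, but our proof of
\eqref{eq:curv} divides out a zero, which is a one-dimensional operation.

\medskip

{\bf Q.2}\quad Is there a comparable spectral characterization of local
independence in the weak sense for arbitrary $\mu$?

\medskip

{\bf Q.3}\quad Theorem \ref{th:trace} loses an arbitrarily small amount in
the length of the window. Which spectral condition is equivalent to
$I_a(t)<\infty$ for one fixed $a$?

\begin{thebibliography}{99}

\bibitem{Aronszajn} N. Aronszajn, \emph{Theory of reproducing kernels},
Trans. Amer. Math. Soc. \textbf{68} (1950), 337--404.

\bibitem{Capon} J. Capon, \emph{High-resolution frequency-wavenumber
spectrum analysis}, Proc. IEEE \textbf{57} (1969), 1408--1418.

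\bibitem{DM} H. Dym and H. P. McKean, \emph{Gaussian processes, function
theory, and the inverse spectral problem}, Academic Press, 1976.

\bibitem{GY} I. M. Gelfand and A. M. Yaglom, \emph{Calculation of the amount
of information about a random function contained in another such function},
Amer. Math. Soc. Transl. (2) \textbf{12} (1959), 199--246.

\bibitem{IR} I. A. Ibragimov and Yu. A. Rozanov, \emph{Gaussian random
processes}, Springer, 1978.

\bibitem{Koosis} P. Koosis, \emph{The logarithmic integral I}, Cambridge
University Press, 1988.

\bibitem{LM} N. Levinson and H. P. McKean, \emph{Weighted trigonometrical
approximation on $R^1$ with application to the germ field of a stationary
Gaussian noise}, Acta Math. \textbf{112} (1964), 99--143.

\bibitem{LR} P. Lopatto and R. Rochberg, \emph{Schatten-class truncated
Toeplitz operators}, arXiv:1410.1906.

\bibitem{NS} I. Norros and E. Saksman, \emph{Local independence of
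fractional Brownian motion}, arXiv:0711.4809.

\bibitem{Ohsawa} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic
functions II}, Publ. RIMS Kyoto Univ. \textbf{24} (1988), 265--275.

\bibitem{OT} T. Ohsawa and K. Takegoshi, \emph{On the extension of $L^2$
holomorphic functions}, Math. Z. \textbf{195} (1987), 197--204.

\bibitem{SX} A. Safikhani and Y. Xiao, \emph{Spectral conditions for
equivalence of Gaussian random fields with stationary increments},
arXiv:1806.04181.

\bibitem{vZ} H. van Zanten, \emph{When is a linear combination of
independent fBm's equivalent to a single fBm?}, Stochastic Process. Appl.
\textbf{117} (2007), 57--70.

\bibitem{Zhao} G. Zhao, \emph{Stochastic operator algebras: intrinsic
cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}

\end{document}
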